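\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr\,}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Di}{D\kern-0.6em/\kern0.2em}

\begin{document}
\begin{center}
{\LARGE\bf Superconnections and Arbitrary Matter}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
{\bf Abstract}. Roepstorff obtained the electroweak interactions of leptons
from a superconnection, at the price of an anomaly and of the relation
$m_e^2+m_\nu^2=m_W^2$. We keep his action and let the gauge group, the
fermions and the Higgs multiplets be arbitrary. We extend his mass
inequalities in sharp form. We then construct anomaly-free models which
reproduce the full Standard Model at tree level, with any prescribed masses
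and mixing matrices and any gauge couplings whose squares have rational
ratios. Finally we prove that there is no choice of gauge group, fermions and
Higgs field for which the coupling relations of the action are preserved by
the one-loop renormalization group. The same proof applies to the spectral
action.
\end{quote}

\section{Introduction}

In [1] the Higgs field is the scalar part of a superconnection $D+L$ in the
sense of Quillen [2], and leptons are coupled to it through the associated
Dirac operator. The gauge group is $U(2)$, acting on $\bw\CC^2$. Besides the
electroweak interactions one finds $\sin^2\theta_W=1/4$ and
\begin{equation}\label{old}
  \sqrt2\,m_W\le m_H\le 2m_W\,,\qquad m_e^2+m_\nu^2=m_W^2\,.
\end{equation}
Three difficulties are pointed out there: the sum rule is false, the model is
anomalous, and it may have no meaning beyond tree level. We ask which of them
can be removed without altering the action.

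Let us fix the setting. Spacetime is Euclidean $\RR^4$. The gauge group $G$ is
compact and connected. It acts unitarily on a finite-dimensional graded space
$E=E^+\oplus E^-$, preserving the grading, and its Lie algebra acts
faithfully. Right-handed fermions take values in $E^+$, left-handed ones in
$E^-$. The {\em Higgs space\/} $\cH$ is any nonzero $G$-invariant real vector
space of odd Hermitian operators on $E$. We put $L=i\Phi$ with
$\Phi(x)\in\cH$, and $\FF=(D+L)^2$. As in [1], the bosonic action is
$g^{-2}\|\FF+\mu^2\|^2$, where the norm comes from the ordinary trace on $E$
and $g,\mu$ are positive numbers.

The closest earlier work is that of Roepstorff and Vehns [3]. They include
three generations of quarks and leptons, which removes the anomaly, and they
recover $m_H\ge\sqrt2\,m_W$. Their model has $\sin^2\theta_W=3/8$, and its
fermion masses determine its boson masses. Dubois-Violette and Todorov [4]
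accommodate the observed ratio $m_H/m_W$ by modifying the potential, and
Todorov [5] obtains it from a normalization condition, in both cases with
$\sin^2\theta_W=3/8$. Aydemir et al.\ [6] accommodate the Higgs mass by
passing to a left-right symmetric gauge group. In noncommutative geometry, the
general Standard Model Lagrangian results if the separate terms of the action
are given independent weights [7]; no such weights are admitted here. As to
quantum corrections, \'Alvarez, Gracia-Bond\'\i a and Mart\'\i n [8] showed
that the constraints of Connes' version of the Standard Model are not
invariant under the renormalization group. Such a calculation for one field
content leaves open whether another would do better.

We shall prove three statements.
\begin{enumerate}
\item[(A)] {\em Every model has, at tree level, a physical scalar of mass
$2\mu$ and no vector boson heavier than $2\mu$. If $\cH$ is a single doublet
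of weak isospin and $N=2\Tr I_3^2$, then
$$
  \sqrt2\,m_W\le m_H\le2\sqrt N\,m_W\,,\qquad \sum_f m_f^2=Nm_W^2\,,
$$
whatever the fermion representation. The bounds are sharp.}

\item[(B)] {\em Let $G=S(U(3)\times U(2))$. Prescribe $m_W,m_H>0$, four
complex $3\times3$ Dirac mass matrices $M_u,M_d,M_\nu,M_e$, and gauge
couplings $g_1,g_2,g_3>0$ with all $g_i^2/g_j^2$ rational. For every
sufficiently small $\xi>0$ there is an anomaly-free model, with $\cH$ a
doublet plus a real singlet, whose ground state has exactly these tree-level
parameters. The particle of mass $m_H$ couples to quarks, leptons, $W$ and $Z$
with $\cos\xi$ times the standard strength. As $\xi\to0$, the masses of all
additional particles grow like $1/\xi$ and the dimensionless couplings stay
bounded. The rationality condition is necessary.}

\item[(C)] {\em For every $G$, $E$ and $\cH$, a solution of the one-loop
renormalization group equations satisfies the coupling relations of the
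action, Eq.\ (\ref{rel}) below, at isolated scales only. The same is true of
the relations implied by the spectral action.}
\end{enumerate}
The case $N=1$ of (A) is (\ref{old}). Statement (B) removes the first two
difficulties, and (C) shows that no extension of the field content removes the
third. Section 3 contains the proof of (A), Sections 4 and 5 that of (B), and
Sections 6 to 8 that of (C).

\section{The General Model}

Written out, the two parts of the action are
\begin{align}
  S_B&=g^{-2}\int d^4x\;\Tr\Big(\tfrac12F_{jk}^*F_{jk}+(D_j\Phi)(D_j\Phi)
        +(\Phi^2-\mu^2)^2\Big),\label{sb}\\
  S_F&=\int d^4x\;\overline\Psi\,i(\Di+L)\Psi
      =\int d^4x\;\overline\Psi\,(i\Di-\Phi)\Psi\,.\label{sf}
\end{align}
Repeated indices are summed, and $\|X\|^2=\Tr X^*X$ for operators on $E$.

Pass to canonically normalized gauge fields and real scalars
$\phi_1,\dots,\phi_n$, where $n=\dim\cH$. The gauge couplings are then
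contained in Hermitian generators $T_A$ on $E$, and the Yukawa couplings in
operators $h_a$ such that $\Phi=\phi_ah_a$. Let $V$ be the quartic part of the
potential. The action (\ref{sb}) says that
\begin{equation}\label{rel}
  \kappa\Tr T_AT_B=z\,\delta_{AB}\,,\qquad \Tr h_ah_b=z\,\delta_{ab}\,,\qquad
  V=\frac1{2z}\Tr\Phi^4
\end{equation}
with $z=g^2/2>0$ and $\kappa=1$. On flat space, the dimension-four terms of
the spectral action of an even almost-commutative geometry are those of
(\ref{sb}) with $\frac13$ in place of $\frac12$ [9]. They give (\ref{rel})
with $\kappa=2/3$. We keep $\kappa=1$ in Sections 3 to 5 and afterwards allow
any $\kappa\ge2/3$.

\section{Masses of Vector Bosons and Scalars}

The potential grows at infinity and has a strict local maximum at $0$, so it
has a minimum $\Phi_c\ne0$. With $\Pi$ the orthogonal projection onto $\cH$,
the condensate obeys
\begin{equation}\label{crit}
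  \Pi(\Phi_c^3)=\mu^2\Phi_c\,.
\end{equation}
Being odd, $\Phi_c$ has its nonzero eigenvalues in pairs $\pm m_f$. These are
the Dirac masses, each color being counted separately. The matrix of squared
scalar masses is the derivative of $2\Pi(\Phi^3)-2\mu^2\Phi$ at $\Phi_c$. By
(\ref{crit}) it has the eigenvector $\Phi_c$ with eigenvalue
\begin{equation}\label{rad}
  4\mu^2=4\,\frac{\Tr\Phi_c^4}{\Tr\Phi_c^2}
        =4\,\frac{\sum_f m_f^4}{\sum_f m_f^2}\,,
\end{equation}
a relation of the familiar Nambu--Jona-Lasinio type. This mode is orthogonal
to the gauge orbit, hence physical.

If the generator $T$ belongs to a vector boson of mass $m>0$, then by
(\ref{sb})
\begin{equation}\label{vec}
  m^2=\|[T,\Phi_c]\|^2/\|T\|^2\,.
\end{equation}
Diagonalize $\Phi_c$, with eigenvalues $x_i$, and set
$w_k=\sum_{i,j}|T_{ij}|^2(x_i-x_j)^k$, so that $m^2=w_2/w_0$. The double
commutator $[T,[T,\Phi_c]]$ lies in $\cH$. Its scalar product with
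(\ref{crit}) gives
$$
  \mu^2w_2=\sum_{i,j}|T_{ij}|^2(x_i-x_j)^2(x_i^2+x_ix_j+x_j^2)
  \ge\frac{w_4}4\ge\frac{w_2^2}{4w_0}\,,
$$
the last step being the Schwarz inequality. Thus $m\le2\mu$. Equality holds
for $G=U(1)$, $E=\CC\oplus\CC$, $T=\sigma_3$, with $\cH$ spanned by the Pauli
matrices $\sigma_1,\sigma_2$.

Now let $\cH$ be a single doublet of weak isospin $I_1,I_2,I_3$. Then
$m_H=2\mu$ and $[I_1,[I_1,\Phi_c]]=\frac14\Phi_c$, so (\ref{vec}) becomes
$$
  m_W^2=\frac{\Tr\Phi_c^2}{2N}=\frac1N\sum_fm_f^2\,.
$$
The central element $-1\in SU(2)$ anticommutes with $\Phi_c$. Therefore
$\Phi_c$ interchanges the subspaces of integer and half-odd isospin. On the
latter $I_3^2\ge\frac14$, so its dimension is at most $2N$. Hence there are at
most $2N$ nonzero masses $m_f$, and
$$
  \frac1{2N}\Big(\sum_fm_f^2\Big)^2\le\sum_fm_f^4\le\Big(\sum_fm_f^2\Big)^2 .
$$
With (\ref{rad}) this is $2m_W^2\le m_H^2\le4Nm_W^2$. Both ends are attained
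by $N$ copies of the lepton module of [1], with all masses equal or with only
one nonzero. This proves (A).

One doublet alone cannot describe the observed spectrum. Eq.\ (\ref{rad}) reads
$\sum_fm_f^2(m_f^2-\frac14m_H^2)=0$, and no term is below $-m_H^4/64$. To
balance the three colors of the top quark one needs at least
$192\,m_t^2(m_t^2-\frac14m_H^2)/m_H^4$ Dirac fermions lighter than $m_H/2$. For
$m_t=173$ GeV and $m_H=125$ GeV this number exceeds 600. The single real field
added in (B) is thus the smallest possible enlargement of $\cH$.

\section{Vector-like Fermions and the Gauge Couplings}

We take $G=S(U(3)\times U(2))$, with electric charge $I_3+Y/2$. Let
$k_3,k_2,k_1$ be the traces over $E$ of the squares of the color generator
$\lambda_3/2$, of $I_3$, and of $Y/2$. The first relation (\ref{rel}) amounts
to
\begin{equation}\label{gk}
  k_3g_3^2=k_2g_2^2=k_1g_1^2=g^2/2\,.
\end{equation}
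These generators have rational eigenvalues in any representation of $G$, so
the rationality condition in (B) is necessary.

Let $E_0$ be the usual module of three generations, right-handed neutrinos
included. We choose
$$
  E=E_0\oplus(U\otimes\CC^{1|1})\,,\qquad U=\bw\CC^2\oplus\CC\oplus U_0\,.
$$
Here $\CC^{1|1}$ is $\CC^2$ graded by $\sigma_3$, with trivial action of $G$.
The module $U$ is ungraded. It consists of the lepton module $\bw\CC^2$ of
[1], a trivial module, and a module $U_0$ of dimension $d$. Each multiplet in
$U$ occurs with both chiralities, so $E$ is free of anomalies because $E_0$
is. The contributions to $(k_3,k_2,k_1)$, counting both chiralities for the
constituents of $U$, are
$$
\begin{tabular}{ll@{\qquad}ll}
 $E_0$ & $(6,6,10)$ & singlet, $Y=-2$ & $(0,0,2)$\\
 $\bw\CC^2$ & $(0,1,3)$ & isospin triplet, $Y=0$ & $(0,4,0)$\\
 doublet, $Y=-1$ & $(0,1,1)$ & color octet, $Y=0$ & $(6,0,0)$
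\end{tabular}
$$
If $U_0$ consists of one doublet, $n_3$ octets, $n_2$ triplets and $n_1$
singlets, then
$$
  (k_3,k_2,k_1)=(6+6n_3,\ 8+4n_2,\ 14+2n_1)\,.
$$
Let the prescribed $g_i^{-2}$ be proportional to positive integers $l_i$. For
each integer $j\ge2$ we can arrange $k_i=12jl_i$ and then define $g$ by
(\ref{gk}). Both $N=2k_2$ and $d$ tend to infinity with $j$.

\section{The Standard Model with Prescribed Masses}

A singlet scalar was used to lower the Higgs mass of the spectral action in
[10], and vector-like fermions with an extra scalar appear in [11]. The
tree-level shift of the quartic coupling by a heavy singlet is described in
[12]. Our task is to solve all the constraints at once, although the whole
potential is dictated by the Yukawa couplings and the one number $\mu$.

Let $\phi\in\CC^2$ be a doublet with $Y=-1$, let
$\tilde\phi=(-\bar\phi_2,\bar\phi_1)$ and $r=|\phi|$, and let $\chi$ be a real
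singlet. These fields will differ from the canonical ones by constant factors.
From the prescribed data we form
$$
  r_c^2=2Nm_W^2\,,\qquad p=\frac2{r_c^2}\sum_fm_f^2\,,\qquad
  q=\frac2{r_c^4}\sum_fm_f^4\,,\qquad \delta=\frac{m_H^2}{4r_c^2}\,,
$$
where the sums run over the quarks and leptons in $E_0$. Let $X_0(\phi)$ be
the odd Hermitian operator on $E_0$ whose block $E_0^+\to E_0^-$ is
$$
  (u_R,d_R)\mapsto r_c^{-1}(\phi\otimes M_uu_R+\tilde\phi\otimes M_dd_R)
$$
on quarks, and likewise with $M_\nu,M_e$ on leptons. Its eigenvalues are
$\pm m_fr/r_c$. On $\bw\CC^2$ let $\Gamma(\phi)$ be exterior multiplication by
$\phi$ plus its adjoint. It is traceless and $\Gamma(\phi)^2=r^2$. We let
$\cH$ consist of the operators
\begin{equation}\label{hig}
  \Phi=X_0(\phi)\oplus\Big(\big[(x\Gamma(\phi)+s_1\chi)\oplus s_2\chi
        \oplus s_3\chi\big]\otimes\sigma_1\Big),
\end{equation}
where the square bracket refers to the three summands of $U$. This expression
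is equivariant and real-linear in $(\phi,\chi)$. The positive constants in it
are written as
$$
  x^2=\frac{1-p}8\,,\quad s_1^2=\frac{u_1}8\,,\quad s_2^2=\frac{u_2}2\,,\quad
  s_3^2=\frac{u_3}{2d}\,,\qquad u_1+u_2+u_3=1\,.
$$
On $U\otimes\CC^{1|1}$ the eigenvalues of $\Phi$ are $\pm(s_1\chi\pm xr)$,
$\pm s_2\chi$ and $\pm s_3\chi$, with multiplicities $2$, $1$ and $d$.
Consequently
$$
  \Tr\Phi^2=\chi^2+r^2\,,\qquad \Tr\Phi^4=c_1\chi^4+2c_2\chi^2r^2+c_3r^4\,,
$$
$$
  c_1=\frac{u_1^2}8+\frac{u_2^2}2+\frac{u_3^2}{2d}\,,\qquad
  c_2=\frac{3u_1(1-p)}8\,,\qquad c_3=q+\frac{(1-p)^2}8\,.
$$

We determine the $u_i$ from the two equations
\begin{equation}\label{tune}
  c_2=c_3-\delta\,,\qquad c_1=c_2+\delta\tan^2\xi\,.
\end{equation}
The first fixes $u_1$. As $u_2$ goes from $(1-u_1)/(d+1)$ to $1-u_1$, the
quantity $c_1-u_1^2/8$ increases strictly from $(1-u_1)^2/(2d+2)$ to
$(1-u_1)^2/2$. So the second equation is solvable for small $\xi$, with
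$u_2,u_3$ tending to positive limits as $\xi\to0$, provided that
\begin{equation}\label{cond}
  p<1\,,\qquad 0<u_1<1\,,\qquad
  \frac{(1-u_1)^2}{2d+2}<c_2-\frac{u_1^2}8<\frac{(1-u_1)^2}2\,.
\end{equation}
As $N,d\to\infty$ we have $p,q,\delta\to0$, hence $c_2\to\frac18$ and
$u_1\to\frac13$. The last condition then turns into $0<\frac19<\frac29$.
Therefore (\ref{cond}) holds once the integer $j$ of Section 4 is large
enough. We fix such a $j$, independently of $\xi$.

Finally we put
$$
  \chi_c=r_c\cot\xi\,,\qquad \mu^2=r_c^2\,(\delta+c_2/\sin^2\xi)\,.
$$
By (\ref{tune}), $c_1\chi_c^2+c_2r_c^2=c_2\chi_c^2+c_3r_c^2=\mu^2$. Up to a
constant, $\Tr(\Phi^2-\mu^2)^2$ therefore equals
\begin{equation}\label{pot}
  c_1(\chi^2-\chi_c^2)^2+2c_2(\chi^2-\chi_c^2)(r^2-r_c^2)+c_3(r^2-r_c^2)^2 .
\end{equation}
This form is positive definite since $c_1,c_3>c_2>0$. Its absolute minima are
precisely the points $r=r_c$, $\chi=\pm\chi_c$. We choose $\phi=(r_c,0)$ and
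$\chi=\chi_c$; the other sign gives the same masses.

The quark and lepton mass matrices are the prescribed ones by the definition
of $X_0$. The singlet commutes with the generators, so (\ref{vec}) gives the
$W$ the squared mass $r_c^2/(2N)=m_W^2$. As for any doublet condensate, the
photon and the gluons are massless and $m_Z^2=m_W^2(1+g_1^2/g_2^2)$. The matrix
of squared scalar masses is half the Hessian of (\ref{pot}) in $(\chi,r)$:
$$
  4\begin{pmatrix}c_1\chi_c^2&c_2\chi_cr_c\\c_2\chi_cr_c&c_3r_c^2\end{pmatrix}
  =4c_2\begin{pmatrix}\chi_c^2&\chi_cr_c\\\chi_cr_c&r_c^2\end{pmatrix}
   +4\delta r_c^2\begin{pmatrix}1&0\\0&1\end{pmatrix}.
$$
Its eigenvalues are $4\mu^2$ and $4\delta r_c^2=m_H^2$. The second has the
eigenvector $(-\sin\xi,\cos\xi)$. Since quarks, leptons, $W$ and $Z$ couple to
$\phi$ and not to $\chi$, their couplings to this particle carry the factor
$\cos\xi$.

The remaining masses are $2\mu$, $|s_1\chi_c\pm xr_c|$, $s_2\chi_c$ and
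$s_3\chi_c$. All grow like $1/\xi$, while $g$ is fixed and $x,s_i,c_i$ are
bounded. Minimizing (\ref{pot}) over $\chi$ leaves
$(c_3-c_2^2/c_1)(r^2-r_c^2)^2$ near the vacuum, and the coefficient tends to
$\delta$. So the Higgs self-interaction also becomes the standard one. This
completes the proof of (B).

For an illustration without new colored fermions, let $U_0$ consist of 14
doublets and 21 singlets from the table. Then $(k_3,k_2,k_1)=(6,21,69)$,
$N=42$, $d=49$, and
$$
  \sin^2\theta_W=\frac{k_2}{k_1+k_2}=\frac7{30}\approx0.233\,,\qquad
  \frac{\alpha_s}{\alpha}=\frac{k_1+k_2}{k_3}=15\,,
$$
so that $\alpha^{-1}=128$ gives $\alpha_s\approx0.117$. Take $m_W=80.4$ GeV,
$m_H=125$ GeV and $m_t=173$ GeV. We find $p\approx0.331$, $c_2\approx0.067$
and $u_1\approx0.267$, and the last condition in (\ref{cond}) reads
$0.005<0.058<0.269$. For $\tan\xi=1/20$ the new fermions lie near $0.9$,
$2.5$, $2.9$ and $6.0$ TeV, and the second scalar near $7.6$ TeV.

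\section{The One-Loop Flow}

We return to arbitrary $G$ and $E$. Fix an orthogonal representation of $G$ on
the space $\RR^n$ of scalars, and write $\tr$ for the trace there. A general
set of dimensionless couplings consists of a basis $T_A$ of generators,
orthonormal for some invariant scalar product, an equivariant map
$\phi\mapsto\Phi=\phi_ah_a$, and an invariant quartic $V$. Let
$[T_A,T_B]=if_{ABD}T_D$, and let the imaginary antisymmetric matrices
$\theta_A$ represent the $T_A$ on the scalars. We abbreviate
\begin{gather*}
  R_{AB}=f_{ADF}f_{BDF}\,,\qquad S_{AB}=\tr\theta_A\theta_B\,,\qquad
  m^2_{AB}=\tfrac12\,\phi\cdot\{\theta_A,\theta_B\}\phi\,,\\
  C=\theta_A\theta_A\,,\qquad C_E=T_AT_A\,,\qquad K=h_ah_a\,,\\
  {\cal B}(X)=\tfrac12\{K,X\}+2h_aXh_a-3\{C_E,X\}\,.
\end{gather*}
Let $t$ be the logarithm of the scale divided by $16\pi^2$. The one-loop
equations of a general gauge theory [13,14] are
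\begin{align}
  \frac{dT_A}{dt}&=\Big(-\tfrac{11}3R_{AB}+\tfrac16S_{AB}
                   +\tfrac23\nu\Tr T_AT_B\Big)T_B\,,\label{bt}\\
  \frac{dh_a}{dt}&={\cal B}(h_a)+\nu\,(\Tr h_ah_b)\,h_b\,,\label{bh}\\
  \frac{dV}{dt}&=\Omega+\nu\Big((\Tr h_ah_b)\,\phi_a\partial_bV
                   -\Tr\Phi^4\Big),\label{bv}
\end{align}
where, with $V''$ the Hessian of $V$,
$$
  \Omega=\tfrac12\tr(V'')^2+\tfrac32m^2_{AB}m^2_{AB}-3\,\nabla V\cdot C\phi\,.
$$
These are the one-loop parts of Eqs.\ (30), (33) and (38) of [14], the last
contracted with $\phi_a\phi_b\phi_c\phi_d/4!$. The matrix form of (\ref{bt})
includes the mixing of several $U(1)$ factors [15]. For the action (\ref{sf})
one has $\nu=1$. If $E$ contains particles and antiparticles and $\Psi$ obeys
a Majorana condition, as in [3], then $\nu=\frac12$. This covers arbitrary
Yukawa couplings of Weyl fermions. We shall only use $\nu>0$. Masses and cubic
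couplings do not enter, so the form of the $\mu^2$ term is irrelevant from now
on.

Suppose that a solution satisfies (\ref{rel}) on an interval of $t$, with
$z=z(t)>0$ and a fixed $\kappa\ge2/3$. The ratios of the Yukawa couplings may
still run. Our first step is to reduce to the case in which they do not.

For any couplings with $K\ne0$ define $z=\Tr K/n$, in agreement with
(\ref{rel}). Replace $(T,h,V)$ by $(T/\sqrt z,h/\sqrt z,V/z)$ and $dt$ by
$d\tau=z\,dt$. By homogeneity the new variables obey an autonomous polynomial
system. It is obtained from (\ref{bt})--(\ref{bv}) by subtracting
$\gamma\cdot(T,h,2V)$, where $n\gamma$ is the trace of $h_a$ times the right
side of (\ref{bh}).

Let $\Sigma$ be the set of couplings which satisfy (\ref{rel}) with $z=1$. It
is defined by polynomial equations. It is also compact, because the $T_A$ and
$h_a$ have fixed norms and determine $V$. Our trajectory is analytic and has
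an arc in $\Sigma$. Hence it stays in $\Sigma$, and so it exists for all
$\tau$. On $\Sigma$ we have
$$
  \gamma=\omega+\nu\,,\qquad \omega:=\frac1n\Tr h_a{\cal B}(h_a)\,,\qquad
  \frac{dh_a}{d\tau}=\Delta_a:={\cal B}(h_a)-\omega h_a\,.
$$
We differentiate the first and third relations (\ref{rel}) along the
trajectory. The matrix in (\ref{bt}) is symmetric, and the bracket in
(\ref{bv}) equals $2V$ on $\Sigma$. Thus
\begin{gather}
  22R_{AB}=S_{AB}-6(\omega+\varepsilon)\delta_{AB}\,,\qquad
  \varepsilon:=\nu\Big(1-\frac2{3\kappa}\Big)\ge0\,,\label{fg}\\
  \Omega-2\omega V=2\phi_a\Tr\Phi^3\Delta_a\,.\label{fq}
\end{gather}

Next we use the well-known gradient property of the Yukawa flow (cf.\ [16]).
Direct differentiation shows that ${\cal B}(h_a)$ is the gradient with respect
to $h_a$ of
$$
  {\cal A}=\tfrac14\Tr K^2+\tfrac12\Tr h_ah_bh_ah_b-3\Tr C_EK\,.
$$
By (\ref{fg}) the $T_A$ do not depend on $\tau$. Since $\Tr h_a\Delta_a=0$, we
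get $d{\cal A}/d\tau=\sum_a\|\Delta_a\|^2$. As $\cal A$ is bounded on
$\Sigma$, all $\Delta_a$ tend to zero along some sequence of values of $\tau$.
A subsequence converges in $\Sigma$. At the limit point (\ref{fg}) still
holds, and in addition
\begin{equation}\label{fix}
  {\cal B}(h_a)=\omega h_a\,,\qquad \Omega=2\omega V\,.
\end{equation}
It remains to show that $\Sigma$ contains no such point.

\section{Gaussian Averages and Casimir Operators}

Fix a point of $\Sigma$ satisfying (\ref{fg}) and (\ref{fix}). We identify
$\RR^n$ isometrically with the span $\cH$ of the $h_a$. Fixed points are often
constrained by contracting the quartic equation with a suitable tensor; see
[17]. Here we average over $\phi$ with the standard Gaussian measure. Put
$$
  H=\langle V''\rangle\,,\qquad P=S_{AB}\theta_A\theta_B\,,\qquad
  Q=R_{AB}\theta_A\theta_B\,.
$$
Integration by parts gives $\langle\nabla V\cdot C\phi\rangle=\tr HC$ and
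$4\langle V\rangle=\langle\nabla V\cdot\phi\rangle=\tr H$. Since $V$ is a
nonzero quartic, $V''$ is not constant, and $\langle\tr(V'')^2\rangle>\tr H^2$.

From $[\theta_A,[\theta_A,\theta_B]]=R_{BD}\theta_D$ we obtain
$\theta_A\theta_B\theta_A\theta_B=C^2-\frac12Q$, and so
\begin{equation}\label{sq}
  \sum_{A,B}\{\theta_A,\theta_B\}^2=4C^2-Q\,.
\end{equation}
A real symmetric matrix $Z$ obeys
$\langle(\phi\cdot Z\phi)^2\rangle=(\tr Z)^2+2\tr Z^2$. Therefore
$\langle m^2_{AB}m^2_{AB}\rangle=\tr(P+2C^2-\frac12Q)$. The average of
$\Omega=2\omega V$ now yields
\begin{equation}\label{neg}
  \tr J<0\,,\qquad
  J:=\tfrac12H^2-3HC-\tfrac12\omega H+3C^2-\tfrac34Q+\tfrac32P\,.
\end{equation}

The symmetric matrix $H$ commutes with $G$. We decompose its eigenspaces
orthogonally into irreducible real $G$-modules, and let $\cM$ be one of them.
The operators $C,P,Q$ are real, symmetric and invariant, and they preserve
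$\cM$. They are therefore scalars on $\cM$. From here on $H,C,P,Q,J$ denote
their values on $\cM$.

The complexification of $\cM$ is either irreducible or the sum of an
irreducible module and its dual. Let $\lambda$ be the highest weight of a
constituent, and put $\Lambda=|\lambda|^2$. Lengths refer to the scalar
product in which the $T_A$ are orthonormal. With $\rho$ the half-sum of the
positive roots, $C=c(\lambda):=|\lambda|^2+2(\lambda,\rho)$. We claim that
$H\ge0$ and
\begin{align}
  Q&\le4C^2\,,\label{i1}\\
  22Q&\le P-6\omega C\,,\label{i2}\\
  P&\ge2\Lambda^2\,,\label{i3}\\
  2\omega&\le H-6C+3\Lambda\,.\label{i4}
\end{align}

Inequality (\ref{i1}) follows from (\ref{sq}). For (\ref{i2}), contract
(\ref{fg}) with $\theta_A\theta_B$ and use $\varepsilon C\ge0$.

To prove (\ref{i3}), note that $S$ is an invariant positive semidefinite form.
A Cartan subalgebra is thus $S$-orthogonal to the root spaces, and $P$ is the
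sum of a Cartan part and a nonnegative operator. On the highest weight vector
the Cartan part has the value $\sum_w(w,\lambda)^2$, where $w$ runs over the
weights of $\CC^n$ with multiplicity. The representation is real, so for
$\lambda\ne0$ both $\lambda$ and $-\lambda$ occur, and the sum is at least
$2\Lambda^2$. For $\lambda=0$ the claim is just $P\ge0$.

To prove (\ref{i4}), take $X\in\cM$ with $\Tr X^2=1$, and put $k=\Tr KX^2$ and
$l=\Tr h_aXh_aX$. The Schwarz inequality gives $|l|\le k$. The second
derivative of $V=\frac12\Tr\Phi^4$ in the direction $X$ is
$4\Tr\Phi^2X^2+2\Tr\Phi X\Phi X$. Averaging, we find $H=4k+2l\ge0$. The first
equation (\ref{fix}) gives
\begin{equation}\label{om}
  2\omega=2\Tr X{\cal B}(X)=2k+4l-12\Tr C_EX^2\le H-12\Tr C_EX^2\,.
\end{equation}
Split $E$ orthogonally into irreducible modules $E_i$ with Casimir values
$C_i$, and $X$ into blocks $X_{ij}$. Then
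$$
  \Tr C_EX^2=\sum_{i,j}\tfrac12(C_i+C_j)\|X_{ij}\|^2\,,\qquad
  \sum_{i,j}\|X_{ij}\|^2=1\,.
$$
If $X_{ij}\ne0$, taking this block is a nonzero equivariant map from
$\cM\otimes\CC$ to $E_i\otimes E_j^*$. Hence the module of highest weight
$\lambda$ occurs in $E_i\otimes E_j^*$ or in $E_j\otimes E_i^*$. Let
$\lambda',\lambda''$ be the highest weights of the two factors, and put
$\zeta=\frac12(\lambda'+\lambda'')$. Then $\zeta$ is dominant and
$2\zeta-\lambda$ is a nonnegative combination of positive roots, so that
$$
  c(\zeta)-c(\lambda/2)=(\zeta-\lambda/2,\ \zeta+\lambda/2+2\rho)\ge0\,.
$$
The function $c$ is convex, and dual modules have equal Casimir values. It
follows that
$$
  \tfrac12(C_i+C_j)\ge c(\zeta)\ge c(\lambda/2)=\tfrac12C-\tfrac14\Lambda\,.
$$
Thus $\Tr C_EX^2\ge\frac12C-\frac14\Lambda$, and (\ref{om}) implies
(\ref{i4}).

\section{The Coupling Relations Beyond Tree Level}

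We show that (\ref{i1})--(\ref{i4}) force $J\ge0$ on every summand $\cM$.
Recall that $H,C,\Lambda\ge0$. If $\omega\le-6C$, then
$$
  J=\tfrac12H^2-\tfrac12H(\omega+6C)+\tfrac34(4C^2-Q)+\tfrac32P
$$
is a sum of nonnegative terms. Assume then that $\omega>-6C$. Using first
(\ref{i2}) and then (\ref{i3}), we get
\begin{equation}\label{jb}
  J\ge\tfrac12H^2-3HC+3C^2+\tfrac{129}{44}\Lambda^2
       -\tfrac12\omega\big(H-\tfrac9{22}C\big).
\end{equation}
If $H\le\frac9{22}C$, the last term is at least $3C(H-\frac9{22}C)$, so
$J\ge\frac12H^2+\frac{39}{22}C^2\ge0$. If $H>\frac9{22}C$, we insert
(\ref{i4}) into (\ref{jb}):
\begin{align*}
  4J&\ge H^2-\tfrac{123}{22}HC-3H\Lambda+\tfrac{105}{11}C^2
        +\tfrac{27}{22}C\Lambda+\tfrac{129}{11}\Lambda^2\\
    &=\big(H-\tfrac{123}{44}C-\tfrac32\Lambda\big)^2
      +\tfrac{3351}{1936}C^2-\tfrac{315}{44}C\Lambda+\tfrac{417}{44}\Lambda^2\\
    &\ge\tfrac32C^2-\tfrac{36}5C\Lambda+9\Lambda^2
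     =\big(3\Lambda-\tfrac65C\big)^2+\tfrac3{50}C^2\ \ge\ 0\,.
\end{align*}
Hence $\tr J\ge0$, which contradicts (\ref{neg}). No solution of
(\ref{bt})--(\ref{bv}) satisfies (\ref{rel}) on an interval.

With $z=\Tr K/n$, the relations (\ref{rel}) are polynomial equations in the
couplings, and solutions are analytic in $t$. If the scales at which they hold
accumulated inside the interval of existence, they would hold on an interval.
This proves (C) for every $\kappa\ge2/3$.

The relation for $V$ is essential to this conclusion. The first two relations
(\ref{rel}) hold at all scales, with $\kappa=1$, in maximally supersymmetric
Yang--Mills theory. There $E$ is the product of $\CC^8$ with the adjoint
module, and the $h_a$ are products of six-dimensional Dirac matrices with the
gauge generators.

We collect what has been established for the action of [1].
\begin{enumerate}
\item The relations (\ref{old}) are the case $N=1$ of sharp relations valid
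for any fermions coupled to one doublet. For arbitrary Higgs fields no vector
boson is heavier than the scalar of mass $2\mu$.
\item Neither the anomaly nor the wrong mass relations are inherent in the
action. With one real singlet and vector-like fermions, it yields any values
of $m_W$, $m_H$ and the fermion mass matrices. The only restriction on the
gauge couplings is the rationality of $g_i^2/g_j^2$.
\item For any field content, the action can serve only as a boundary condition
for the one-loop flow. Its coupling relations never hold over a range of
scales.
\end{enumerate}
There are limits to these results. Statement (B) is an existence theorem at
tree level: the masses are input, the smallness of $\xi$ is a tuning, and we
have not examined the phenomenology of the heavy fermions, some of which are
stable in (\ref{hig}). Statement (C) concerns one loop and the ordinary trace.
It does not cover weighted traces, potentials from which a part of $\Phi^2$
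has been projected out, or actions with higher derivatives.

\vspace{1cm}
\leftline{\Large\bf References}\vspace{2mm}
\begin{enumerate}
\item G.\ Roepstorff, {\em Superconnections and Matter\/}, arXiv preprint,
      January 1998; see also {\em Superconnections and the Higgs Field\/},
      hep-th/9801040
\item D.\ Quillen, Topology {\bf 24}, 89 (1985)
\item G.\ Roepstorff and Ch.\ Vehns, {\em Towards a Unified Theory of Gauge
      and Yukawa Interactions\/}, hep-ph/0006065
\item M.\ Dubois-Violette and I.\ Todorov, {\em Superconnection in the Spin
      Factor Approach to Particle Physics\/}, arXiv:2003.06591
\item I.\ Todorov, {\em Superselection of the Weak Hypercharge and the Algebra
      of the Standard Model\/}, arXiv:2010.15621
\item U.\ Aydemir, D.\ Minic, C.\ Sun, T.\ Takeuchi, {\em The Higgs Mass,
      Superconnections and the TeV-scale Left-Right Symmetric Model\/},
      arXiv:1409.7574
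\item E.\ Umezawa, {\em Constraints among Coupling Constants in Noncommutative
      Geometry Models\/}, hep-th/9801164
\item E.\ \'Alvarez, J.M.\ Gracia-Bond\'\i a, C.P.\ Mart\'\i n,
      Phys.\ Lett.\ B {\bf 306}, 55 (1993)
\item A.H.\ Chamseddine and A.\ Connes, {\em The Spectral Action Principle\/},
      hep-th/9606001; W.D.\ van Suijlekom: {\em Noncommutative Geometry and
      Particle Physics\/}, Springer 2015
\item A.H.\ Chamseddine and A.\ Connes, {\em Resilience of the Spectral
      Standard Model\/}, arXiv:1208.1030
\item C.A.\ Stephan, {\em New Scalar Fields in Noncommutative Geometry\/},
      arXiv:0901.4676
\item J.\ Elias-Mir\'o, J.R.\ Espinosa, G.F.\ Giudice, H.M.\ Lee, A.\ Strumia,
      {\em Stabilization of the Electroweak Vacuum by a Scalar Threshold
      Effect\/}, arXiv:1203.0237
\item M.E.\ Machacek and M.T.\ Vaughn, Nucl.\ Phys.\ B {\bf 222}, 83 (1983);
      {\bf 236}, 221 (1984); {\bf 249}, 70 (1985)
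\item M.\ Luo, H.\ Wang, Y.\ Xiao, {\em Two-loop Renormalization Group
      Equations in General Gauge Field Theories\/}, hep-ph/0211440
\item R.M.\ Fonseca, M.\ Malinsk\'y, F.\ Staub, Phys.\ Lett.\ B {\bf 726},
      882 (2013)
\item I.\ Jack and H.\ Osborn, Nucl.\ Phys.\ B {\bf 343}, 647 (1990)
\item S.\ Rychkov and A.\ Stergiou, {\em General Properties of Multiscalar RG
      Flows in $d=4-\varepsilon$\/}, arXiv:1810.10541; W.H.\ Pannell and
      A.\ Stergiou, {\em Scalar-Fermion Fixed Points in the $\varepsilon$
      Expansion\/}, arXiv:2305.14417
\end{enumerate}
\end{document}
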